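# The exact size of disjoint cross-intersecting families in a linear range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(n,k)$ be the maximum of $\min\{|\mathcal A|,|\mathcal B|\}$ over disjoint cross-intersecting families $\mathcal A,\mathcal B\subseteq\binom{[n]}k$. Huang determined $f(n,k)$ for $n\ge 2k^2$, and Frankl and Kupavskii for $n\ge(\log_2e)k^2+O(k)$. We determine it exactly for all $k\ge3$ and $n\ge(3+\sqrt5)k$. The constant $3+\sqrt5<5.24$ cannot be replaced by $3.5$. The main new tool is a sharp Kruskal–Katona theorem for the intersection of two shadows.

## 1. Introduction

Families $\mathcal A,\mathcal B\subseteq\binom{[n]}k$ are *cross-intersecting* if every member of $\mathcal A$ meets every member of $\mathcal B$. Call the pair *admissible* if, in addition, $\mathcal A\cap\mathcal B=\emptyset$. A *star* is a family whose members share a point. Throughout, $n>2k$ and
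$$N=\binom{n-1}{k-1}.$$
Let $f(n,k)$ be the maximum of $\min\{|\mathcal A|,|\mathcal B|\}$ over admissible pairs. Splitting a full star gives $f(n,k)\ge\lfloor N/2\rfloor$. Kupavskii asked whether equality always holds.

### Previous results

Huang [6, Theorem 1.1] proved equality for $n\ge2k^2$ and gave counterexamples for smaller $n$. He also proved the general bound
$$f(n,k)\le\frac N2\cdot\frac{n-2}{n-k-1},$$
and asked for the exact value of $f(n,k)$.

The best previous results known to me are due to Frankl and Kupavskii [4]. With $c=\log_2e$, they proved that $f(n,k)=\lfloor N/2\rfloor$ for $n\ge ck^2+(2-c)k$, and that this fails for $n\le ck^2-2ck+1$. They left Kupavskii's question open in the "grey zone"
$$\binom{n-k-1}{k-1}<\frac N2<\binom{n-k}{k-1},$$
where they showed that $f(n,k)<N/2+n$. When $n/k$ tends to a constant greater than 2, these results do not determine $f(n,k)$ even asymptotically.

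### New results

Put $r=n-k-1$. For an integer $x\ge0$, let $d(x)$ be the least possible size of the $(k-1)$-shadow of a family of $x$ sets of size $r$. This function is nondecreasing, and the Kruskal–Katona theorem gives it explicitly. We have $d(0)=0$, and if $x=\sum_{i=j}^r\binom{c_i}{i}$ with $c_r>\dots>c_j\ge j\ge1$, then
$$d(x)=\sum_{i=j}^r\binom{c_i}{i-(n-2k)},$$
where terms with negative lower index are zero. Define
$$h=\max\{x\in\mathbb Z_{\ge0}: x+2d(x)\le N\},\qquad g(n,k)=\left\lfloor\frac{N+h}{2}\right\rfloor .$$

**Theorem 1.** *If $k\ge3$ and $n\ge(3+\sqrt5)k$, then*
$$f(n,k)=g(n,k).$$
*Moreover, in every admissible pair attaining this value, one of the two families is a star.*

For example, when $(n,k)=(27,5)$ we have $N=14950$, $d(22)=7315$ and $d(23)=8455$. Thus $h=22$ and $f(27,5)=7486$.

The same proof closes the grey zone and answers Kupavskii's question completely for $k\ge5$.

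**Corollary 2.** *Let $k\ge5$ and $n>2k$. Then $f(n,k)=\lfloor N/2\rfloor$ if and only if*
$$\frac N2\le\begin{cases}\binom{n-k-1}{k-1}&\text{for $N$ odd},\\[3pt] \binom{n-k-1}{k-1}+\binom{n-k-2}{k-2}&\text{for $N$ even}.\end{cases}$$

We also determine all possible pairs of sizes above the threshold
$$T=N-\binom{n-4}{k-1}+\binom{n-4}{k-3}=\binom{n-2}{k-2}+2\binom{n-3}{k-2}.$$
Pairs of sizes with sum at most $N$ are realised inside a star, so only larger sums are of interest.

**Theorem 3.** *Let $k\ge3$ and $n\ge5k$. Let $a\ge b>T$ be integers with $a+b\ge N$. An admissible pair of sizes $a,b$ exists if and only if*
$$b+d(a+b-N)\le N.$$

The range in Theorem 1 is optimal up to a factor smaller than $3/2$.

**Proposition 4.** *If $k$ is even and sufficiently large, and $n=7k/2$, then $f(n,k)>g(n,k)$.*

The proof of the upper bound starts as in [4, Section 4]. A stability theorem from [5] gives a point that lies in most members of both families. The new step shows that it never pays for both families to have members avoiding this point. Section 3 gives a lower bound on the number of sets through the point that are then excluded from both families. Sections 4 and 5 show that this loss exceeds any possible gain.

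## 2. Quoted results

Let $X$ be an ordered set of size $m\ge k+\ell$. For $\mathcal F\subseteq\binom Xk$ put
$$D_\ell(\mathcal F)=\Big\{E\in\tbinom X\ell: E\cap F=\emptyset\text{ for some }F\in\mathcal F\Big\}.$$
This is the $\ell$-shadow of the family of complements of the members of $\mathcal F$.

**Kruskal–Katona theorem** [7, 8]. *Among families $\mathcal F\subseteq\binom Xk$ of a given size, the initial segment of the lexicographic order minimises $|D_\ell(\mathcal F)|$. In particular, for an integer $0\le u\le k$,*
$$|\mathcal F|\ge\binom{m-u}{k-u}\quad\Longrightarrow\quad|D_\ell(\mathcal F)|\ge\binom{m-u}{\ell}.\tag{1}$$

The next statement is the case $a=b=k$, $u=v=3$ of [5, Theorem 3].

**Stability theorem** (Frankl–Kupavskii). *Let $n>2k\ge6$, and let $\mathcal A,\mathcal B\subseteq\binom{[n]}k$ be cross-intersecting with $|\mathcal A|,|\mathcal B|>T$. Then some point is avoided by fewer than $\binom{n-4}{k-3}$ members of $\mathcal A$ and by fewer than $\binom{n-4}{k-3}$ members of $\mathcal B$.*

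For distinct $i,j$, the *shift* $S_{ij}$ replaces each $F\in\mathcal F$ having $j\in F$ and $i\notin F$ by $(F\setminus\{j\})\cup\{i\}$, unless that set is already in $\mathcal F$. It is standard that the shadow of $S_{ij}\mathcal F$ is contained in $S_{ij}$ applied to the shadow of $\mathcal F$ (see [1, 2]). Passing to complements gives
$$D_\ell(S_{ij}\mathcal F)\subseteq S_{ji}D_\ell(\mathcal F).\tag{2}$$

## 3. A Kruskal–Katona theorem for two families

**Theorem 5.** *Let $m\ge2k+\ell$, and let $0\le u,v\le k$ be integers. If $\mathcal F,\mathcal G\subseteq\binom{[m]}k$ satisfy*
$$|\mathcal F|\ge\binom{m-u}{k-u},\qquad|\mathcal G|\ge\binom{m-v}{k-v},$$
*then*
$$|D_\ell(\mathcal F)\cap D_\ell(\mathcal G)|\ge\binom{m-u-v}{\ell}.$$

Let $\mathcal F^*$ consist of all $k$-sets containing the first $u$ points of $[m]$, and $\mathcal G^*$ of all $k$-sets containing the last $v$ points. This pair attains equality.

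*Proof.* **Step 1: shifting in opposite directions.** This idea goes back to Frankl and Füredi [3]. For any $\mathcal P,\mathcal Q\subseteq\binom{[m]}\ell$,
$$|S_{ji}\mathcal P\cap S_{ij}\mathcal Q|\le|\mathcal P\cap\mathcal Q|.\tag{3}$$
Indeed, sets containing both or neither of $i,j$ are unaffected. The other sets fall into pairs $\{E\cup\{i\},E\cup\{j\}\}$. Suppose $\mathcal P$ contains $\alpha$ members of such a pair and $\mathcal Q$ contains $\beta$. After the shifts they share $\max\{0,\alpha+\beta-2\}$ members of the pair, which is the least possible number.

By (2) and (3), replacing $(\mathcal F,\mathcal G)$ by $(S_{ij}\mathcal F,S_{ji}\mathcal G)$ does not increase $|D_\ell(\mathcal F)\cap D_\ell(\mathcal G)|$. For $i<j$, a replacement that changes the pair strictly decreases
$$\sum_{F\in\mathcal F}\sum_{y\in F}y-\sum_{G\in\mathcal G}\sum_{y\in G}y.$$
So we may assume that $S_{ij}\mathcal F=\mathcal F$ and $S_{ji}\mathcal G=\mathcal G$ for all $i<j$.

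**Step 2: counting in intervals.** We claim that
$$|\mathcal F\cap2^{[i]}|\ge|\mathcal F^*\cap2^{[i]}|\qquad(0\le i\le m).\tag{4}$$
The argument follows Frankl's proof of the Kruskal–Katona theorem [1]. The right side is $0$ for $i<k$ and $\binom{i-u}{k-u}$ for $i\ge k$. If $u=k$, then (4) holds because the nonempty shifted family $\mathcal F$ contains $[k]$.

Let $u<k$, and use downward induction on $i$. The case $i=m$ is the hypothesis. Suppose (4) holds for some $i>k$, and put
$$\mathcal K=\{F\setminus\{i\}:F\in\mathcal F,\ \max F=i\}.$$
If $|\mathcal K|\le\binom{i-1-u}{k-1-u}$, Pascal's identity gives (4) for $i-1$. Otherwise apply (1) to the $(k-1)$-uniform family $\mathcal K$ on $[i-1]$, with $i-1-k$ in place of $\ell$. Taking complements, we find that at least $\binom{i-1-u}{k-u}$ of the $k$-subsets of $[i-1]$ contain a member of $\mathcal K$. All of these lie in $\mathcal F$, since $\mathcal F$ is shifted. This proves (4).

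Symmetrically, every final interval of $[m]$ contains at least as many members of $\mathcal G$ as of $\mathcal G^*$.

**Step 3: taking unions.** Let $P(\mathcal F,\mathcal G)$ be the number of pairs $(F,G)\in\mathcal F\times\mathcal G$ with $\max F<\min G$. Such a pair is determined by its union. Apply Step 2 first for each fixed $G\in\mathcal G$, and then for each fixed $F\in\mathcal F^*$. This gives
$$P(\mathcal F,\mathcal G)\ge P(\mathcal F^*,\mathcal G)\ge P(\mathcal F^*,\mathcal G^*)=\binom{m-u-v}{2k-u-v}.$$
The equality holds because the unions arising from $(\mathcal F^*,\mathcal G^*)$ are exactly the $2k$-sets containing the first $u$ and the last $v$ points.

Hence the unions arising from $(\mathcal F,\mathcal G)$ form a family $\mathcal U\subseteq\binom{[m]}{2k}$ of size at least $\binom{m-u-v}{2k-u-v}$. By (1), $|D_\ell(\mathcal U)|\ge\binom{m-u-v}\ell$. Finally, $D_\ell(\mathcal U)\subseteq D_\ell(\mathcal F)\cap D_\ell(\mathcal G)$. ∎

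## 4. A deletion lemma

From now on put
$$X=\{2,\dots,n\},\qquad m=n-1,\qquad D=D_{k-1}.$$
For $0\le x\le\binom mk$, the number $d(x)$ is the minimum of $|D(\mathcal F)|$ over families $\mathcal F\subseteq\binom Xk$ of size $x$. The lexicographic initial segment attains this minimum. Also $d(x)\ge N$ for $x\ge\binom mk$.

**Lemma 6.** *Let $0\le t\le k$ and $0\le j\le k-1$, and put*
$$\Delta=\binom{m-t-j}{k-t},\qquad\Gamma=\binom{m-t-j}{k-1-j}.$$
*For every integer $a$ with $\Delta\le a\le\binom{m-t}{k-t}$, there is an integer $y\ge0$ such that*
$$y>a-2\Delta\qquad\text{and}\qquad d(y)\le d(a)-\Gamma.$$

*Proof.* Start with the lexicographic initial segment $\mathcal H\subseteq\binom Xk$ of size $a$. Then $|D(\mathcal H)|=d(a)$, and all members of $\mathcal H$ contain a fixed $t$-set $Z$.

Consider the following operation on a nonempty $\mathcal H$. Choose a $j$-set $J\subseteq X$ disjoint from some member of $\mathcal H$, and delete all members disjoint from $J$. Note that $J\cap Z=\emptyset$. The number $w$ of deleted members satisfies $1\le w\le\Delta$.

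We show that $|D(\mathcal H)|$ drops by at least $w\Gamma/\Delta$. Let $Y=X\setminus(Z\cup J)$, and consider the bipartite disjointness graph between $\binom Y{k-t}$ and $\binom Y{k-1-j}$. Its parts have sizes $\Delta$ and $\Gamma$. It is biregular, and its degrees are positive because $m\ge2k-1$. Hence the $w$ sets $F\setminus Z$, with $F$ deleted, have at least $w\Gamma/\Delta$ neighbours $E$. Each set $E\cup J$ belongs to $D(\mathcal H)$ before the deletion. None belongs to it afterwards, since every remaining member meets $J$.

Repeat the operation until at least $\Delta$ members have been deleted in total. This is possible since $a\ge\Delta$. At that point fewer than $2\Delta$ members have been deleted, and $|D(\mathcal H)|$ has dropped by at least $\Gamma$. Let $y$ be the number of remaining members. ∎

## 5. The main estimate

We first record some binomial inequalities.

**Lemma 7.** *Let $3\le t\le s\le k-1$ and $z\ge4k-1$ be integers, and put $\Delta=\binom z{k-t}$. Then $\Delta\ge15$, and:*

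- (a) $\binom{z-t-1}{k-1}\ge\frac{14}5\Delta$;
- (b) $\binom{z+1}{k-t}\le\frac43\Delta$, *and* $\binom{z+1}{k-s}\le\frac49\Delta$ *if* $s>t$;
- (c) $\binom z{k-s+t-2}\ge\binom{z+1}{k-s}$.

*Proof.* Since $k\ge4$ and $1\le k-t\le z/2$, we have $\Delta\ge z\ge15$.

(a) Put $R_i=\binom z{k-i}\big/\binom{z-i-1}{k-1}$. For $3\le i\le k-2$,
$$\frac{R_{i+1}}{R_i}=\frac{k-i}{z-k+i+1}\cdot\frac{z-i-1}{z-i-k}\le\frac13\cdot\frac32<1.$$
Therefore
$$R_t\le R_3=\frac{k-1}{z-k-1}\cdot\frac{k-2}{z-k-2}\prod_{i=0}^3\frac{z-i}{z-k+3-i}\le\frac19\Big(\frac43\Big)^4=\frac{256}{729}<\frac5{14}.$$

(b) For $1\le i\le k$ we have
$$\binom{z+1}{i}=\frac{z+1}{z+1-i}\binom zi\le\frac43\binom zi,\qquad \binom{z+1}{i-1}=\frac{i}{z+2-i}\binom{z+1}i\le\frac13\binom{z+1}i.\tag{5}$$
Both claims follow.

(c) Since $k-s+1\le k-s+t-2\le z/2$,
$$\binom z{k-s+t-2}\ge\binom z{k-s+1}=\frac{z-k+s}{k-s+1}\binom z{k-s}\ge3\binom z{k-s}.$$
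Now use the first inequality in (5). ∎

**Proposition 8.** *Let $k\ge3$ and $n\ge5k$. Let $\mathcal A,\mathcal B$ be an admissible pair, and put*
$$b=\min\{|\mathcal A|,|\mathcal B|\},\qquad x=|\mathcal A|+|\mathcal B|-N.$$
*Suppose that $b>T$ and $x\ge-1$.*

- (i) *If $x\ge0$, then $b+d(x)\le N$.*
- (ii) *If neither family is a star, then $b+1+d(x+2)\le N$.*

*Proof.* Let $\mathcal A_0,\mathcal B_0\subseteq\binom Xk$ consist of the members of $\mathcal A,\mathcal B$ avoiding the point 1, and let $a_0,b_0$ be their sizes. The statement is symmetric in $\mathcal A$ and $\mathcal B$. By the stability theorem, we may therefore relabel so that
$$b_0\le a_0<\binom{m-3}{k-3}.$$

If $E\in D(\mathcal A_0)$, then $E\cup\{1\}\notin\mathcal B$. Hence
$$b\le|\mathcal B|\le N-d(a_0)+b_0.\tag{6}$$
Put $I=|D(\mathcal A_0)\cap D(\mathcal B_0)|$. If $E\in D(\mathcal A_0)\cap D(\mathcal B_0)$, then $E\cup\{1\}$ lies in neither family. Since the families are disjoint, together they have at most $N-I$ members containing 1. Thus
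$$x\le a_0+b_0-I.\tag{7}$$

If $b_0=0$, then $\mathcal B$ is a star and $x\le a_0$, so (i) follows from (6). Assume from now on that $b_0\ge1$. We prove the inequality in (ii), which also implies (i).

The numbers $\binom{m-i}{k-i}$ decrease to 1 as $i$ increases to $k$. So there are integers $3\le t\le s\le k-1$ with
$$\binom{m-t-1}{k-t-1}\le a_0<\binom{m-t}{k-t},\qquad \binom{m-s-1}{k-s-1}\le b_0<\binom{m-s}{k-s}.$$
Put $z=m-s-1\ge4k-1$ and $\Delta=\binom z{k-t}$. Then $b_0<\binom{z+1}{k-s}$. Apply Theorem 5 with $u=t+1$, $v=s+1$ and $\ell=k-1$, and then Lemma 7(a):
$$I\ge\binom{z-t-1}{k-1}\ge\frac{14}5\Delta.$$

If $s=t$, then $a_0+b_0\le\frac83\Delta$ by Lemma 7(b). Now (7) gives $x\le-\frac2{15}\Delta\le-2$, contrary to the hypothesis.

Thus $s>t$, and $b_0\le\frac49\Delta$ by Lemma 7(b). Using (7) and $\Delta\ge15$, we get
$$x+2\le a_0+\frac49\Delta-\frac{14}5\Delta+2\le a_0-2\Delta.$$
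In particular $a_0\ge\Delta$. Apply Lemma 6 with $a=a_0$ and $j=s+1-t$. Since $m-t-j=z$, its parameter $\Delta$ is the present one. By Lemma 7(c), its other parameter satisfies
$$\Gamma=\binom z{k-s+t-2}\ge\binom{z+1}{k-s}\ge b_0+1.$$
We obtain an integer $y>a_0-2\Delta\ge x+2$ with $d(y)\le d(a_0)-b_0-1$. By (6),
$$d(x+2)\le d(y)\le d(a_0)-b_0-1\le N-b-1.\qquad∎$$

## 6. Proofs of the main results

### The construction

The following is Huang's construction [6], with an arbitrary lexicographic initial segment outside the star.

**Lemma 9.** *Let $n>2k$, and let $a,b$ be positive integers such that $x=a+b-N\ge0$ and $b+d(x)\le N$. Then there is an admissible pair of sizes $a,b$.*

*Proof.* Since $d(x)<N$, we have $x<\binom mk$. Let $\mathcal H\subseteq\binom Xk$ be the lexicographic initial segment of size $x$. Exactly $N-d(x)\ge b$ of the $k$-sets containing 1 meet every member of $\mathcal H$. Let $\mathcal B$ consist of $b$ of them. Let $\mathcal A$ consist of $\mathcal H$ and all $k$-sets that contain 1 and are not in $\mathcal B$. The pair is admissible, and $|\mathcal A|=x+N-b=a$. ∎

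**Proof of Theorem 3.** Sufficiency is Lemma 9. Necessity is Proposition 8(i). ∎

### Proof of Theorem 1

Write $f=f(n,k)$ and $g=g(n,k)$. For an integer $b\ge N/2$, put $x=2b-N$. The function $x+2d(x)$ is increasing, so
$$b+d(2b-N)\le N\iff x+2d(x)\le N\iff x\le h\iff b\le g.\tag{8}$$
It follows that
$$f\ge g\ge\lfloor N/2\rfloor\qquad\text{for all }n>2k.\tag{9}$$
Here we use Lemma 9 if $g\ge N/2$, and split a star otherwise.

Next,
$$T=N\,\frac{(k-1)(3n-2k-2)}{(n-1)(n-2)},$$
and therefore
$$N-2T=\frac{NQ}{(n-1)(n-2)},\qquad\text{where } Q=n^2-6nk+4k^2+3n-2.$$
For $n\ge(3+\sqrt5)k$ we have $n^2-6nk+4k^2\ge0$. Hence
$$n\ge5k\qquad\text{and}\qquad Q\ge4.\tag{10}$$
The rest of the proof uses only (10) and $k\ge3$.

Since $N\ge\binom{n-1}2$, we get $N-2T\ge2$. Thus $f\ge\lfloor N/2\rfloor>T$. Take any admissible pair with $\min\{|\mathcal A|,|\mathcal B|\}=f$. Then
$$|\mathcal A|+|\mathcal B|-N\ge2f-N\ge-1,$$
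so Proposition 8 applies.

If $f<N/2$, then $f=g$ by (9). Otherwise Proposition 8(i) gives $f+d(2f-N)\le N$, and $f=g$ by (8) and (9).

If neither family were a star, Proposition 8(ii) would give
$$(f+1)+d\big(2(f+1)-N\big)\le N.$$
By (8) this means $f+1\le g$, a contradiction. ∎

### Proof of Corollary 2

Let $\varepsilon=1$ if $N$ is odd and $\varepsilon=2$ if $N$ is even. We have
$$d(1)=\binom{n-k-1}{k-1},\qquad d(2)=\binom{n-k-1}{k-1}+\binom{n-k-2}{k-2}.$$
So the condition in the corollary is $2d(\varepsilon)\ge N$. By parity,
$$g>\lfloor N/2\rfloor\iff h\ge\varepsilon\iff 2d(\varepsilon)<N.$$
If the condition fails, then $f>\lfloor N/2\rfloor$ by (9).

If the condition holds, then $g=\lfloor N/2\rfloor$, and it suffices to verify (10). Since $d(\varepsilon)\le\binom{n-k}{k-1}$,
$$\frac12\le\frac{\binom{n-k}{k-1}}{\binom{n-1}{k-1}}\le\Big(1-\frac{k-1}{n-1}\Big)^{k-1}\le e^{-(k-1)^2/(n-1)}.$$
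Hence $n>1.44(k-1)^2+1$. For $k\ge6$ this exceeds $(3+\sqrt5)k$. For $k=5$ it gives $n\ge25$, and then $Q=n^2-27n+98\ge48$. In both cases (10) holds. ∎

## 7. The formula fails at $n=7k/2$

*Proof of Proposition 4.* Put $p=2/7$ and $q=5/7$, and let $k\to\infty$ with $k=pn$.

Let $\mathcal A$ consist of the $k$-sets containing $\{1,2\}$ or $\{3,4\}$. Let $\mathcal B$ consist of the $k$-sets containing exactly one point from each of these two pairs. The pair $\mathcal A,\mathcal B$ is admissible, and
$$\frac{|\mathcal A|}N\to2p-p^3=\frac{188}{343},\qquad\frac{|\mathcal B|}N\to4pq^2=\frac{200}{343}.$$
Thus $f>0.548N$ for large $k$.

To bound $g$, note that for every integer $x\ge0$,
$$g\le\max\Big\{\frac{N+x}2,\ N-d(x)\Big\}.\tag{11}$$
This is clear if $h\le x$. If $h>x$, then $g\le(N+h)/2\le N-d(h)\le N-d(x)$.

Let $\mathcal H$ consist of the $k$-subsets of $X$ containing one of
$$\{2,3,4\},\qquad\{2,3,5,6\},\qquad\{2,3,5,7\},$$
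and put $x=|\mathcal H|$. This family is a lexicographic initial segment, so $d(x)=|D(\mathcal H)|$. A $(k-1)$-set lies in $D(\mathcal H)$ exactly when its complement in $X$ contains one of the three displayed sets.

A random set that includes each point independently with probability $\theta$ contains one of the three sets with probability
$$\pi(\theta)=\theta^3+\theta^4(1-\theta)(2-\theta).$$
Consequently,
$$\frac xN\to\frac qp\,\pi(p)=\frac{9260}{117649}<0.08,\qquad\frac{d(x)}N\to\pi(q)=\frac{54125}{117649}>0.46.$$
By (11), $g\le0.54N<f$ for large $k$. ∎

So the infimum of the constants $C$ for which $f(n,k)=g(n,k)$ holds whenever $k$ is large and $n\ge Ck$ lies between $7/2$ and $3+\sqrt5$. Its exact value remains open, as does the value of $f(n,k)$ below that threshold.
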